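\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb R}

\begin{document}

\title[A short proof of Lyapunov inequalities for PDE]
{A short proof of the Lyapunov inequalities at radial higher eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ca\~{n}ada and Villegas determined the exponents $p$ for which the
Neumann problem on a ball of $\real^N$ admits a nontrivial $L_p$
Lyapunov inequality at a radial eigenvalue, and they showed that the
best constant is attained when $p>N/2$. We give a short proof of their
whole theorem which needs no information on the zeros of solutions. One
explicit formula settles the subcritical case in all dimensions, and one
choice of test function leads to the supercritical and critical cases.
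The proof also gives an explicit lower bound for the best constant.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A Lyapunov inequality for the problem
\begin{equation}\label{ode}
u''(x)+a(x)u(x)=0,\ x\in(0,L),\quad u'(0)=u'(L)=0,
\end{equation}
says that a nontrivial solution cannot exist if the coefficient $a$ lies
only slightly above an eigenvalue $\rho_k=k^2\pi^2/L^2$. Let $c\prec d$
mean that $d-c$ is nonnegative a.e.\ and is not zero a.e. If $0\prec a$
and (\ref{ode}) has a nontrivial solution, then $\int_0^L a>4/L$; see
\cite{cmv1} for this inequality and its $L_p$ versions. When
$\rho_k\prec a$, the best lower bound for $\int_0^L(a-\rho_k)$ is again
positive, and it was computed in \cite{cvjems}.

On a bounded regular domain $\Omega\subset\real^N$, $N\geq2$, the
corresponding problem is
\begin{equation}\label{pde}
\left.
\begin{array}{cl}
\Delta u(x)+a(x)u(x)=0, & x\in\Omega\\[2pt]
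\frac{\partial u}{\partial n}(x)=0, & x\in\partial\Omega
\end{array}
\right\}
\end{equation}
and the answer depends on the exponent. At the first eigenvalue,
Ca\~{n}ada, Montero and Villegas \cite{cmv2} found that a nontrivial
$L_p$ inequality holds exactly when $p\geq N/2$ and $p>1$. Ca\~{n}ada
and Villegas \cite{cv} obtained the same threshold at every radial
eigenvalue of a ball, and proved that the best constant is attained for
$p>N/2$. This is Theorem \ref{main} below.

The proof in \cite{cv} is the only earlier one that we know. It shows by
Sturm comparison that a solution has more zeros than the eigenfunction.
It then contradicts this count for limiting sequences, using a uniform
separation of the zeros if $p>N/2$ and $C^1$ convergence on annuli if
$p=N/2$. The subcritical examples are glued together from Dirichlet
eigenfunctions. They require the convergence of the first eigenvalue of
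an annulus with a shrinking hole, and a further two-parameter
construction if $N=2$. The case $p=\infty$ and the subcritical case at
the first eigenvalue are quoted from other papers.

Our proof needs none of these steps. It rests on two computations, both
of classical origin. The first consists in splitting a solution into its
low and high eigenmodes and testing the equation with their difference.
This device comes from the theory of nonresonance under pointwise
conditions; see Lazer \cite{lazer} and Mawhin and Ward \cite{mw}.
Ca\~{n}ada and Villegas themselves used it for systems, with pointwise
bounds at higher eigenvalues and with $L_p$ bounds at the first one
\cite[Lemma 2.1 and Theorem 2.3]{cvmatrix}. We observe that it can
replace the whole analysis of zeros. The second computation is the
amplitude--phase substitution $u=\varphi\cos\theta$ (see, for instance,
Milne \cite{milne}), with the eigenfunction itself as the amplitude. From
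\cite{cmv2,cv} we keep the idea of concentrating the coefficient near a
point, and the use of weak limits of minimizing sequences.

Section 2 contains the statement of the theorem and the first
computation. The second one is made in Section 3, which covers the
subcritical exponents. Sections 4 and 5 deal with the supercritical and
the critical exponents.

\section{Main results}

Let $\Omega=B_1$ be the unit ball of $\real^N$ and $r=|x|$. Integrals
without limits are taken over $B_1$, $\|\cdot\|_p$ is the norm of
$L^p(B_1)$, and $\|f\|^2=\int(|\nabla f|^2+f^2)$. We call $H$ the
subspace of radial functions of $H^1(B_1)$. Two standard facts will be
used.

\begin{enumerate}
\item[(A)] The radial Neumann eigenvalues $0=\mu_0<\mu_1<\cdots$ of
$-\Delta$ are simple, and their eigenfunctions $\varphi_j$, normalized
by $\|\varphi_j\|_2=1$, form a basis of $H$ which is orthogonal both in
$L^2$ and in $H^1$. The function $\varphi_0$ is constant, and for
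$j\geq1$, $\varphi_j$ is a multiple of
$r^{1-N/2}J_{N/2-1}(\sqrt{\mu_j}\,r)$. In particular, every $\varphi_j$
is real analytic on $\real^N$, $\varphi_j(0)\neq0$, and
$\varphi_j\neq0$ a.e.

\item[(B)] (Sobolev and Rellich--Kondrachov, see
\cite[Chapter 7]{gt}.) The embedding
$H^1(B_1)\subset L^{2p/(p-1)}(B_1)$ is compact if $N/2<p<\infty$, and
it is continuous if $p=N/2$ and $N\geq3$.
\end{enumerate}

For an integer $k\geq0$, let $\Gamma_k$ be the set of radial functions
$a$ such that $\mu_k\prec a$ and (\ref{pde}) has a nontrivial radial
solution. As in \cite{cv}, it is required that $a\in L^{N/2}(B_1)$ if
$N\geq3$, and that $a\in L^q(B_1)$ for some $q>1$ if $N=2$. The best
Lyapunov constant is
$$
\gamma_{p,k}=\inf_{a\in\Gamma_k\cap L^p(B_1)}\|a-\mu_k\|_p .
$$
It is finite, because the constant function $\mu_{k+1}$ belongs to
$\Gamma_k$.

\begin{theorem}[Ca\~{n}ada and Villegas \cite{cv}]\label{main}
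For all $k\geq0$, $N\geq2$ and $1\leq p\leq\infty$:
\begin{enumerate}
\item $\gamma_{p,k}>0$ if and only if either $N=2$ and $p>1$, or
$N\geq3$ and $p\geq N/2$.
\item The infimum $\gamma_{p,k}$ is attained whenever $p>N/2$.
\end{enumerate}
\end{theorem}

We fix $k$ and write
$$
a=\mu_k+b,\qquad
Q(f,g)=\int(\nabla f\cdot\nabla g-\mu_kfg),\qquad
\delta=\frac{\mu_{k+1}-\mu_k}{1+\mu_{k+1}}>0 .
$$
Solutions are understood in the weak sense. Thus $u\in H$ solves
(\ref{pde}) when
\begin{equation}\label{weak}
Q(u,h)=\int b\,u\,h,\quad\forall\ h\in H^1(B_1).
\end{equation}
By (B) and the H\"older inequality, $bfg$ is integrable whenever
$\mu_k+b\in\Gamma_k$ and $f,g\in H^1(B_1)$. Positivity and attainment
will both come from the next proposition.

\begin{proposition}\label{key}
If $\mu_k+b\in\Gamma_k$, there is $w\in H\setminus\{0\}$ such that
\begin{equation}\label{keyineq}
\int b\,w^2\ \geq\ \delta\,\|w\|^2\ \geq\ (\mu_{k+1}-\mu_k)\int w^2 .
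\end{equation}
\end{proposition}

\begin{proof}
Let $u=\sum_jc_j\varphi_j$ be a nontrivial radial solution of
(\ref{weak}), and split it as $u=v+w$, with
$v=\sum_{j\leq k}c_j\varphi_j$ and $w=\sum_{j>k}c_j\varphi_j$. The
choice $h=w-v$ gives $Q(w,w)-Q(v,v)=\int b\,(w^2-v^2)$, that is,
\begin{equation}\label{identity}
\int b\,w^2-Q(w,w)=\int b\,v^2+\sum_{j\leq k}(\mu_k-\mu_j)c_j^2 .
\end{equation}
All the terms on the right are nonnegative. If $w=0$, they all vanish.
Then $u=v=c_k\varphi_k$ with $c_k\neq0$, and $\int b\,\varphi_k^2=0$.
This is impossible, since $0\prec b$ and $\varphi_k\neq0$ a.e. Hence
$w\neq0$.

The function $(t-\mu_k)/(1+t)$ is increasing for $t\geq0$, so
$\mu_j-\mu_k\geq\delta(1+\mu_j)$ for $j>k$. By (\ref{identity}),
$$
\int b\,w^2\geq Q(w,w)=\sum_{j>k}(\mu_j-\mu_k)c_j^2
\geq\delta\sum_{j>k}(1+\mu_j)c_j^2=\delta\|w\|^2 .
$$
The second inequality in (\ref{keyineq}) holds because
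$\delta(1+\mu_j)\geq\mu_{k+1}-\mu_k$ for $j>k$.
\end{proof}

Theorem \ref{main} is the union of Lemmas \ref{sub}, \ref{infty},
\ref{super} and \ref{crit} below.

\section{The subcritical case}

Here $1\leq p<N/2$ and $N\geq3$, or $p=1$ and $N=2$. We construct a
solution which coincides with an eigenfunction near the origin and with
its opposite near the boundary. Since $\varphi_k(0)\neq0$, we can fix a
multiple $\varphi$ of $\varphi_k$ and a radius $R\in(0,1)$ such that
\begin{equation}\label{bounds}
1\leq\varphi(r)^2\leq2,\quad\forall\ r\in[0,R].
\end{equation}

\begin{lemma}\label{example}
Let $0<\varepsilon<\rho\leq R$. There is a function $b$, equal to zero
outside the annulus $\varepsilon<r<\rho$, such that
$\mu_k+b\in\Gamma_k$ and
\begin{equation}\label{size}
0<b(r)\leq
\left(\frac{2\pi\,r^{1-N}}{\int_\varepsilon^\rho s^{1-N}\,ds}\right)^{2},
\quad\forall\ r\in(\varepsilon,\rho).
\end{equation}
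\end{lemma}

\begin{proof}
Let $\theta=0$ on $[0,\varepsilon]$, $\theta=\pi$ on $[\rho,1]$, and
$$
\theta(r)=\pi\,
\frac{\int_\varepsilon^r s^{1-N}\varphi(s)^{-2}\,ds}
{\int_\varepsilon^\rho s^{1-N}\varphi(s)^{-2}\,ds},
\quad \varepsilon<r<\rho .
$$
Define
$$
u=\varphi\cos\theta,\qquad b=(\theta')^2 .
$$
Then (\ref{size}) follows from (\ref{bounds}). In the annulus,
$r^{N-1}\varphi^2\theta'$ is constant, and therefore
$$
\Delta u=\bigl(\Delta\varphi-(\theta')^2\varphi\bigr)\cos\theta
-\frac{(r^{N-1}\varphi^2\theta')'}{r^{N-1}\varphi}\,\sin\theta
=-(\mu_k+b)\,u .
$$
For $r<\varepsilon$ and for $r>\rho$ we have $u=\pm\varphi$ and $b=0$,
so the same equation holds there, as does the Neumann condition. Finally,
$u'=\varphi'\cos\theta-\varphi\,\theta'\sin\theta$ has no jump at
$\varepsilon$ or at $\rho$, because $\sin\theta$ vanishes at these
points. Thus $u\in C^1(\overline{B_1})$ is a nontrivial radial solution
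of (\ref{weak}).
\end{proof}

\begin{lemma}\label{sub}
If $N\geq3$ and $1\leq p<N/2$, or if $N=2$ and $p=1$, then
$\gamma_{p,k}=0$.
\end{lemma}

\begin{proof}
If $N\geq3$, take $\rho=2\varepsilon$ in Lemma \ref{example}. Then
(\ref{size}) gives $b\leq(2^N\pi/\varepsilon)^2$, and $b$ is supported
in a ball of volume $(2\varepsilon)^N|B_1|$. Hence
$$
\gamma_{p,k}\leq\|b\|_p\leq C(N,p)\,\varepsilon^{\frac Np-2}.
$$
If $N=2$, take $\rho=R$. Then
$$
\gamma_{1,k}\leq\|b\|_1\leq
2\pi\int_\varepsilon^R
\left(\frac{2\pi}{r\log(R/\varepsilon)}\right)^{2}r\,dr
=\frac{8\pi^3}{\log(R/\varepsilon)} .
$$
Both bounds tend to zero as $\varepsilon\to0$.
\end{proof}

\section{The supercritical case}

We turn to $p>N/2$. For $p=\infty$ the constant can be read off from
Proposition \ref{key}.

\begin{lemma}\label{infty}
We have $\gamma_{\infty,k}=\mu_{k+1}-\mu_k>0$, and this value is
attained.
\end{lemma}

\begin{proof}
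If $\mu_k+b\in\Gamma_k$, then (\ref{keyineq}) implies
$\|b\|_\infty\geq\mu_{k+1}-\mu_k$. Equality holds for the constant
function $\mu_{k+1}\in\Gamma_k$.
\end{proof}

\begin{lemma}\label{super}
If $N\geq2$ and $N/2<p<\infty$, then $\gamma_{p,k}$ is attained and
positive.
\end{lemma}

\begin{proof}
Let $\mu_k+b_n\in\Gamma_k$ with $\|b_n\|_p\to\gamma_{p,k}$. For each
$n$, let $u_n\in H$ be a nontrivial solution of (\ref{weak}) with
$b=b_n$, and let $w_n$ be given by Proposition \ref{key}. Since
(\ref{weak}) and (\ref{keyineq}) are homogeneous, we may rescale the two
functions separately so that $\|u_n\|=\|w_n\|=1$. Then, for every
$h\in H^1(B_1)$,
\begin{equation}\label{three}
Q(u_n,h)=\int b_nu_nh,\qquad
\int(1+\mu_k+b_n)\,u_n^2=1,\qquad
\int b_nw_n^2\geq\delta,
\end{equation}
where the second relation is the first one with $h=u_n$.

Along a subsequence, $b_n\rightharpoonup b$ in $L^p(B_1)$, because
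$1<p<\infty$, and $u_n\rightharpoonup u$, $w_n\rightharpoonup w$ in $H$.
The limit $b$ is radial and nonnegative, since such functions form a
closed convex subset of $L^p(B_1)$. By (B), the products $u_nh$, $u_n^2$
and $w_n^2$ converge strongly in $L^{p/(p-1)}(B_1)$ to $uh$, $u^2$ and
$w^2$. So the three relations (\ref{three}) pass to the limit. The first
one shows that $u$ solves (\ref{weak}), the second that $u\neq0$, and
the third that $b\neq0$. Therefore $\mu_k+b\in\Gamma_k$, and the weak
lower semicontinuity of the norm gives
$$
\gamma_{p,k}\leq\|b\|_p\leq\lim_{n\to\infty}\|b_n\|_p=\gamma_{p,k}.
$$
Thus $\gamma_{p,k}=\|b\|_p>0$.
\end{proof}

\section{The critical case}

Only the exponent $p=N/2$, with $N\geq3$, remains. By (B), there is a
constant $S>0$, depending only on $N$, such that
$S\|f\|_{2N/(N-2)}^2\leq\|f\|^2$ for all $f\in H^1(B_1)$.

\begin{lemma}\label{crit}
If $N\geq3$, then
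$$
\gamma_{N/2,k}\ \geq\ S\,\frac{\mu_{k+1}-\mu_k}{1+\mu_{k+1}}\ >\ 0 .
$$
\end{lemma}

\begin{proof}
Let $\mu_k+b\in\Gamma_k$ and let $w\neq0$ be given by Proposition
\ref{key}. By the H\"older inequality,
$$
\delta\,S\,\|w\|_{2N/(N-2)}^2\leq\delta\|w\|^2\leq\int b\,w^2
\leq\|b\|_{N/2}\,\|w\|_{2N/(N-2)}^2 .
$$
Hence $\|b\|_{N/2}\geq\delta S$.
\end{proof}

This completes the proof of Theorem \ref{main}. The last argument also
gives an explicit lower bound for $\gamma_{p,k}$ when $N/2<p<\infty$:
one replaces $N/2$ by $p$, the exponent $2N/(N-2)$ by $2p/(p-1)$, and
$S$ by the corresponding Sobolev constant.

\end{document}
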